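# Short proofs of the accessibility theorems for binomial edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolognini, Macchia and Strazzanti proved that a graph with Cohen–Macaulay binomial edge ideal is accessible, and that the converse holds for chordal and traceable graphs. We deduce the first theorem, in about half a page, from the unmixedness of one principal ideal. The proof also works under Serre's condition $(S_2)$. We then give a single short argument for both converses, including the equivalence with strong unmixedness.

## 1. Statements and previous work

Let $G$ be a finite simple graph on a set $V$ of $n$ vertices, and let $K$ be any field. Put
$$R=K[x_i,y_i: i\in V],\qquad f_{ij}=x_iy_j-x_jy_i,\qquad J_G=(f_{ij}: ij\in E(G)).$$

For $S\subseteq V$, let $c(S)=c_G(S)$ be the number of components of $G-S$. The set $S$ is a *cut set* if $c(S\setminus s)<c(S)$ for all $s\in S$. In particular, $\emptyset$ is a cut set. A vertex $v$ is a *cut vertex* if $\{v\}$ is a cut set. Write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. The graph $G_v$ is obtained from $G$ by making $N(v)$ a clique.

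Following [BMS], we say that $G$ is

- *unmixed* if $c(S)=|S|+c(\emptyset)$ for every cut set $S$;
- *accessible* if it is unmixed and every nonempty cut set $S$ contains a vertex $s$ such that $S\setminus s$ is a cut set;
- *strongly unmixed* if its components are complete, or if it is unmixed and has a cut vertex $v$ such that $G-v$, $G_v$ and $G_v-v$ are strongly unmixed.

The main theorem of [BMS] is the Cohen–Macaulay case of the following statement [BMS, Theorem 3.5]. The $(S_2)$ case is due to Lerda, Mascia, Rinaldo and Romeo [LMRR].

**Theorem A.** *If $R/J_G$ is Cohen–Macaulay, or merely satisfies $(S_2)$, then $G$ is accessible.*

The other principal results of [BMS] are its Theorems 5.11, 6.4 and 6.8.

**Theorem B.** *If $G$ is strongly unmixed, then $R/J_G$ is Cohen–Macaulay.*

**Theorem C.** *Let $G$ be chordal (no induced cycle of length at least four) or traceable (each component has a Hamiltonian path). Then*
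$$R/J_G\text{ is Cohen–Macaulay}\iff G\text{ is accessible}\iff G\text{ is strongly unmixed}.$$

### Previous proofs

I know of two proofs of the implication "Cohen–Macaulay implies accessible".

- The proof in [BMS] uses Àlvarez Montaner's description of the local cohomology of $R/J_G$ through the cohomology of a poset of prime ideals [AM].
- The proof in [LMRR] uses the Conca–Varbaro theorem on squarefree Gröbner degenerations [CV]. It determines the facets of the initial complex and then analyses a link in that complex.

Earlier, Banerjee and Núñez-Betancourt showed that $(S_2)$ forces a connected non-complete graph to have a cut vertex [BN]. Later, Bolognini, Macchia, Rinaldo and Strazzanti proved that accessibility is equivalent to $(S_2)$ [BMRS2]. Theorem C has been extended to further classes in [LMRR, SS, BMRS1], building on the lemmas of [BMS].

### What is new

The contribution is the proofs of Theorems A and C. No result of [BMS] or its sequels is assumed.

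**Theorem A** follows from one colon ideal computation and one chain of primes. No cohomology, poset, Gröbner basis or simplicial complex is used, and no graph-theoretic lemma is needed. The colon computation is an elementary case of Hartshorne's connectedness principle [H]. That principle was applied to the dual graph of $J_G$ in [BMS0], but connectedness of the dual graph does not imply accessibility [BMS, Example 4.3]. The point here is to apply the principle below a suitable prime, where only subsets of the given cut set can occur.

**Theorem C** is proved by the same induction as in [BMS], with its difficult steps replaced.

- The deletion of a cut vertex is handled in [BMS] by Lemma 4.16 and Propositions 4.18 and 5.14. Here it takes two applications of the definition of accessibility (Lemma 3).
- A suitable cut vertex is found in [BMS] by two separate constructions, Propositions 6.3 and 6.6. Here one short argument covers chordal and traceable graphs (Proposition 5).

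**Theorem B** uses the same exact sequence as [BMS]. Its proof is included to make the proof of Theorem C complete.

The conjecture of [BMS] that $R/J_G$ is Cohen–Macaulay for every accessible graph is not settled here.

### Results used

Besides textbook commutative algebra and the block decomposition of a graph, we use three facts. Theorem A needs only the first. For $S\subseteq V$, put
$$\mathfrak m_S=(x_s,y_s:s\in S),\qquad P_S=\mathfrak m_S+(f_{ij}: i,j\text{ lie in the same component of }G-S).$$

**(F1)** Each $P_S$ is a prime containing $J_G$, and $\dim R/P_S=n-|S|+c(S)$. The ideal $J_G$ is radical, and its minimal primes are the $P_S$ with $S$ a cut set [HHHKR, Corollary 2.2 and Section 3].

Consequently $G$ is unmixed exactly when $J_G$ is, and then $\dim R/J_G=n+c(\emptyset)$.

**(F2)** The $2$-minors of a generic $2\times m$ matrix define a Cohen–Macaulay ring [BV, Section 2].

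**(F3)** Every nonempty chordal graph has a vertex whose neighbours form a clique [D].

## 2. Proof of Theorem A

Put $A=R/J_G$. The only consequence of the hypothesis that we use is this:

> If $h\in A$ is a nonzerodivisor, every associated prime $\mathfrak q$ of $A/hA$ has height one.

Indeed, $\operatorname{depth}A_{\mathfrak q}=1$, and $(S_2)$ says that $\operatorname{depth}A_{\mathfrak q}\ge\min(2,\dim A_{\mathfrak q})$.

Write $\mathfrak p_T=P_TA$. Fix a nonempty cut set $S$, and let $I$ be the intersection of the $\mathfrak p_T$ over all cut sets $T\ne S$. By (F1), $\mathfrak p_S\cap I=0$.

**Step 1. Every prime minimal over $\mathfrak p_S+I$ has height one.**

By prime avoidance, choose $f\in\mathfrak p_S$ lying in no other minimal prime. Choose $g\in I\setminus\mathfrak p_S$. Then $h=f+g$ lies in no minimal prime of the reduced ring $A$, so it is a nonzerodivisor. We claim that
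$$(hA:f)=\mathfrak p_S+I .$$

If $r\in\mathfrak p_S$, then $rf=rh$. If $r\in I$, then $rf=0$. Conversely, suppose $rf=th$. Then
$$(r-t)f=tg\in\mathfrak p_S\cap I=0.$$
By the choice of $g$ and $f$, we get $t\in\mathfrak p_S$ and $r-t\in I$. This proves the claim.

Thus multiplication by $f$ embeds $A/(\mathfrak p_S+I)$ in $A/hA$. Every prime minimal over $\mathfrak p_S+I$ is therefore associated to $A/hA$, and so has height one.

**Step 2. Some $S\setminus s$ is a cut set.**

For $T\subseteq U\subseteq V$, the ideal $P_T+\mathfrak m_U$ is prime. Indeed, it is the ideal $P_U$ of the graph obtained from $G$ by making each component of $G-T$ complete. It contains $x_i$ exactly when $i\in U$.

The prime $\mathfrak p_\emptyset+\mathfrak m_SA$ contains both $\mathfrak p_S$ and $I$. Hence it contains a prime $\mathfrak q$ minimal over $\mathfrak p_S+I$. Since $\mathfrak q\supseteq I$, there is a cut set $T\neq S$ with
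$$\mathfrak p_T\subseteq\mathfrak q\subseteq \mathfrak p_\emptyset+\mathfrak m_SA .$$
Comparing the variables in these ideals gives $T\subsetneq S$. Write $S\setminus T=\{s_1,\dots,s_k\}$. Then
$$\mathfrak p_T\subsetneq\mathfrak p_T+\mathfrak m_{\{s_1\}}A\subsetneq\dots\subsetneq\mathfrak p_T+\mathfrak m_{\{s_1,\dots,s_k\}}A\subseteq\mathfrak q$$
is a chain of primes. By Step 1, $k=1$.

**Step 3. $G$ is unmixed.**

The height-one prime $\mathfrak q$ contains the minimal primes $\mathfrak p_S$ and $\mathfrak p_T$. The dimension formula for affine domains gives
$$\dim A/\mathfrak p_S=\dim A/\mathfrak q+1=\dim A/\mathfrak p_T.$$
By (F1), $c(S)-|S|=c(T)-|T|$. By induction on $|S|$, this number equals $c(\emptyset)$. ∎

## 3. Proof of Theorem B

Define the *size* of a graph as its number of vertices plus its number of nonadjacent pairs of vertices. If $v$ is a cut vertex, then $G-v$, $G_v$ and $G_v-v$ have smaller size than $G$. We use induction on size, and write $A(H)$ for the quotient by $J_H$ of the polynomial ring belonging to a graph $H$.

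If the components of $G$ are complete, then $A(G)$ is a tensor product over $K$ of rings as in (F2), so it is Cohen–Macaulay.

Otherwise, take $v$ as in the definition of strong unmixedness. We have Ohtani's identity [O]:
$$J_G=J_{G_v}\cap(\mathfrak m_{\{v\}}+J_{G-v}).$$
The inclusion $\subseteq$ is clear. The reverse inclusion follows from (F1), because $P_S$ contains the first ideal on the right if $v\notin S$, and the second if $v\in S$.

The sum of these two ideals is $\mathfrak m_{\{v\}}+J_{G_v-v}$. So there is an exact sequence of graded $R$-modules
$$0\to A(G)\to A(G_v)\oplus A(G-v)\to A(G_v-v)\to0 .$$

Put $c=c_G(\emptyset)$. The graphs $G_v$, $G-v$ and $G_v-v$ have $c$, $c+1$ and $c$ components, respectively. By induction and (F1), their rings are Cohen–Macaulay of dimensions $n+c$, $n+c$ and $n+c-1$. The depth lemma gives $\operatorname{depth}A(G)\ge n+c=\dim A(G)$. ∎

## 4. Proof of Theorem C

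### 4.1 Cut sets

A vertex *touches* a set if it has a neighbour in that set. If $s\in S$ touches $d$ components of $G-S$, then
$$c(S\setminus s)=c(S)-d+1. \tag{1}$$
So $S$ is a cut set exactly when each of its vertices touches at least two components of $G-S$. In particular, being a cut set and being accessible can both be checked on each component of $G$ separately.

The first two lemmas are essentially known; see [BMS, Section 4] and [BMRS2, Section 3].

**Lemma 1.**

(a) *In any graph $G$, every $U\subseteq V$ contains a cut set $T$ such that distinct components of $G-U$ lie in distinct components of $G-T$.*

(b) *Let $G$ be unmixed, $S$ a cut set and $s\in S$. Then $S\setminus s$ is a cut set if and only if $s$ touches exactly two components of $G-S$.*

*Proof.* (a) As long as some $u\in U$ touches at most one component of $G-U$, remove $u$ from $U$. This never merges two components.

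(b) The forward implication follows from (1) and unmixedness. Conversely, suppose $s$ touches exactly two components, and apply (a) to $U=S\setminus s$. Then
$$|T|+c(\emptyset)=c(T)\ge c(S\setminus s)=|S|-1+c(\emptyset),$$
so $T=S\setminus s$. ∎

Thus an unmixed graph is accessible exactly when every nonempty cut set $S$ has a vertex touching exactly two components of $G-S$.

**From here through Proposition 5, $G$ is connected and accessible, and $X$ is its set of cut vertices.**

**Lemma 2.** *Every nonempty cut set meets $X$. If $G$ is not complete, then $X\ne\emptyset$ and every vertex outside $X$ touches $X$.*

*Proof.* By accessibility, a nonempty cut set can be shrunk to a cut set with one element. This proves the first claim.

It follows that every nonempty set $W\supseteq X$ induces a connected graph. Otherwise Lemma 1(a), applied to $V\setminus W$, would give a nonempty cut set disjoint from $X$.

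If $X=\emptyset$, apply this to pairs of vertices to see that $G$ is complete. If $X\neq\emptyset$, apply it to $X\cup\{u\}$ for $u\notin X$. ∎

### 4.2 Good cut vertices

For $v\in X$, the graph $G-v$ has exactly two components, which we call the *sides* of $v$. A side $H$ is *bad* if some cut set of the graph $H$ contains $N(v)\cap H$. The vertex $v$ is *good* if neither side is bad. This condition comes from [BMS, Proposition 5.2].

**Lemma 3.** *If $v$ is good, then $G-v$, $G_v$ and $G_v-v$ are accessible.*

*Proof.* **The graph $G-v$.** Let $H$ be a side of $v$, let $H'$ be the other side, and let $S$ be a nonempty cut set of $H$. The vertex $v$ touches both $H-S$ and $H'$, so $S\cup\{v\}$ is a cut set of $G$. Hence $c_H(S)+1=|S|+2$. This shows that $H$ is unmixed.

It remains to find a vertex of $S$ touching exactly two components of $H-S$. Some vertex of $S\cup\{v\}$ touches exactly two components of $G-(S\cup\{v\})$. If it lies in $S$, we are done.

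Otherwise it is $v$, and $v$ touches only one component of $H-S$. Distinct components of $H-S$ then lie in distinct components of $G-S$. So $S$ is a cut set of $G$, and some $s\in S$ touches exactly two components of $G-S$. This $s$ touches at most two, hence exactly two, components of $H-S$.

**The graphs $G'=G_v$ and $G'=G_v-v$.** In the first case, let $\mathcal F$ consist of all subsets of $V\setminus v$. In the second case, let it consist of those subsets of $V\setminus v$ that do not contain $N(v)$.

The family $\mathcal F$ is closed under taking subsets. Moreover, $c_{G'}=c_G$ on $\mathcal F$: a new edge $ab$ can be exchanged with the path $a,v,b$, and in the second case $v$ is not isolated in $G-S$ for $S\in\mathcal F$. So $G'$ inherits accessibility from $G$, provided that all its cut sets lie in $\mathcal F$.

A cut set of $G_v$ cannot contain $v$, since the neighbours of $v$ form a clique. If a cut set $S$ of $G_v-v$ contained $N(v)$, all new edges would lie inside $S$. Then $S$ would be a cut set of $G-v$, and both sides of $v$ would be bad. ∎

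The count in part (b) of the next lemma is adapted from [BMS, Lemma 6.2].

**Lemma 4.** *Let $H$ be a bad side of $v$, and let $H'$ be the other side.*

(a) *Each vertex of $N(v)\cap H$ has two nonadjacent neighbours outside $N[v]$, and $N(v)\cap H$ is a cut set of $G$.*

(b) *$N(v)\cap H'$ is a clique.*

*Proof.* Put $M=N(v)\cap H$, and let $S\supseteq M$ be a cut set of $H$.

(a) Each $u\in M$ has neighbours in two components of $H-S$. They are nonadjacent and lie outside $N[v]$. Since $u$ also touches the component $H'\cup\{v\}$ of $G-M$, the set $M$ is a cut set of $G$.

(b) The components of $G-S$ are $H'\cup\{v\}$ and those of $H-S$. So $S$ is a cut set of $G$, and unmixedness gives $c_H(S)=|S|$.

Suppose that $a,b\in N(v)\cap H'$ are distinct and nonadjacent. Lemma 1(a), applied in $H'$ to the complement of $\{a,b\}$, gives a cut set $T$ of $H'$ separating $a$ from $b$. Then $T\cup\{v\}$ and $S\cup T\cup\{v\}$ are both cut sets of $G$. Their cardinalities differ by $|S|$. The numbers of components they leave differ by $c_H(S)-1=|S|-1$. This contradicts unmixedness. ∎

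**Proposition 5.** *Suppose that $G$ is not complete, and that each block of $G$ is chordal or contains at most two cut vertices of $G$. Then $G$ has a good cut vertex.*

*Proof.* Suppose not. Each cut vertex lies in exactly two blocks, one for each side. So the blocks are the nodes of a tree whose edges are the cut vertices. Direct each edge towards a bad side, and let $B$ be a block with no outgoing edge (compare [BMS, Proposition 6.1]). By Lemma 2, $X\neq\emptyset$, so $X\cap B\ne\emptyset$.

For $v\in X\cap B$, the side containing $B-v$ is bad. Let $O_v$ be the other side, and put
$$M_v=N(v)\cap B,\qquad D_v=B\setminus N[v].$$
The set $M_v$ consists of all the neighbours of $v$ in the side containing $B-v$. By Lemma 4(a), it is a nonempty cut set of $G$. We make two observations.

1. *Every $u\in B$ has a neighbour in $X\cap B$.* If $u\notin X$, this follows from Lemma 2, since all neighbours of $u$ lie in $B$. If $u\in X$, the cut set $M_u$ meets $X$.

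2. *For $v\in X\cap B$, every $u\in M_v$ has a neighbour in $D_v$, and at least two if $u\notin X$.* By Lemma 4(a), $u$ has two nonadjacent neighbours outside $N[v]$. If $u\notin X$, both lie in $B$. If $u\in X$, at most one lies outside $B$, by Lemma 4(b) applied to $u$.

By these observations, every vertex of $B$ has two nonadjacent neighbours in $B$. By (F3), $B$ is not chordal. The hypothesis and observation 1 now give $X\cap B=\{v,w\}$, with $v$ and $w$ adjacent.

The components of $G-M_v$ are $O_v\cup\{v\}$, $O_w$ and the components of $G[D_v]$. By unmixedness, $G[D_v]$ has $|M_v|-1$ components.

By accessibility, some $u\in M_v$ touches exactly two components of $G-M_v$. We have $u\ne w$, because $w$ touches $O_v\cup\{v\}$, $O_w$ and $D_v$. So $u\notin X$, and $u$ has two neighbours in $D_v$. Since $u$ is also adjacent to $v$, these two neighbours lie in the same component of $G[D_v]$. Therefore
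$$|D_v|\ge|M_v|.$$

By observation 1, every vertex of $D_v$ is adjacent to $w$. Hence $D_v\subseteq M_w\setminus\{v\}$, and so $|M_v|<|M_w|$. By symmetry, $|M_w|<|M_v|$, a contradiction. ∎

### 4.3 The induction

We first check that both classes are closed under passing to $G-v$, $G_v$ and $G_v-v$ for a cut vertex $v$, and that their members satisfy the block hypothesis of Proposition 5.

**Chordal graphs.** Induced subgraphs of chordal graphs, including blocks, are chordal. So only $G_v$ needs attention. An induced cycle of length at least four in $G_v$ avoids $v$ and has at most two vertices in the clique $N(v)$. Since $G$ is chordal, the cycle must use a new edge $ab$. Replacing this edge by the path $a,v,b$ gives a longer induced cycle of $G$, which is impossible.

**Traceable graphs.** We may assume that $G$ is connected. Deleting $v$ from a Hamiltonian path leaves two paths, which span the two components of $G-v$. A new edge joins them into a Hamiltonian path of $G_v-v$. The original path is Hamiltonian in $G_v$.

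For each cut vertex $v$ in a block $B$, the component of $G-v$ disjoint from $B$ contains an end of the Hamiltonian path. These components are disjoint for different $v$. So $B$ contains at most two cut vertices.

**Conclusion.** Let $G$ be accessible, and either chordal or traceable. We show by induction on size that $G$ is strongly unmixed. If its components are complete, this holds by definition.

Otherwise, Proposition 5 gives a good cut vertex $v$ in a non-complete component. By Lemma 3, the graphs $G-v$, $G_v$ and $G_v-v$ are accessible. They belong to the same class as $G$ and have smaller size, so they are strongly unmixed. Hence $G$ is strongly unmixed.

Theorems B and A supply the remaining two implications of Theorem C. ∎
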